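\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\st{\sigma_{\rm tot}}
\def\scut{\sigma_{\rm cut}}

\begin{document}

\begin{center}
{\Large \bf Rapidity gap survival from inclusive data}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gap survival factor of central exclusive production is normally computed from a model of the diffractive eigenstates, of their parton content and of the multi-Pomeron vertices. We show that for forward protons none of these is needed. In any Reggeon theory with AGK cutting rules, eikonal and enhanced screening together multiply the exclusive amplitude by $S_0=\langle 2^{-n}\rangle$, where $n$ is the number of additional cut Pomerons in the corresponding {\em inclusive} events. If cut Pomerons hadronize independently, this average follows from multiplicity distributions, with a calibration fixed by $\st$. We also derive an optimal upper bound on $S_0$ from soft cross sections alone. For production proportional to the number of cut Pomerons it gives $S_0\le 0.24\pm0.04$ at 7 TeV.
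\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In central exclusive production (CEP), $pp\to p+X+p$, the system $X$ is separated from both protons by rapidity gaps. Any further inelastic interaction fills the gaps, so the bare cross section has to be multiplied by a survival factor $S^2$ \cite{DKS,Bj}. For QCD-induced processes at the LHC this factor is at the level of one or a few per cent, and it cannot be calculated perturbatively. The standard treatment is reviewed by Khoze, Martin and Ryskin in \cite{KMR}.

\subsection{Model dependence of the survival factor}

If only protons are kept in the intermediate states, $S^2$ follows from the elastic amplitude and the bare CEP amplitude \cite{FHSW}. Going beyond this has required a model at three points.

First, proton excitations are represented by a few Good--Walker eigenstates \cite{GW}. The four two-channel fits of \cite{KMR13} all describe the elastic data, but their values of $S^2$ at 7 TeV range from 0.011 to 0.032. The problem persists in the recent fits of Luna and Ryskin \cite{LR}. As we shall see, their two-channel versions give forward survival factors that differ by a factor of six.

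Second, the partons have to be shared among the eigenstates. It is stressed in \cite{KMR} that this sharing is unknown. The variance of the gluon density can be measured in vector meson production \cite{FSTW}, but its correlation with the opacity must still be modelled.

Third, there are the enhanced diagrams, which contain Pomeron interactions. They have been summed for particular choices of the vertices \cite{RMK,GLM,Ost}. In the most complete calculation they reduce single diffractive dijet production by a factor of about 0.6, while for soft diffraction the effect can reach an order of magnitude \cite{OB}.

\subsection{A sum rule for the survival factor}

Here we eliminate all three ingredients. Let $S_0$ be the ratio of the fully screened CEP amplitude to the bare one at $p_{1\perp}=p_{2\perp}=0$. In the notation of \cite{KMR}, $S_0^2$ is the product $S^2_{\rm eik}S^2_{\rm enh}$ for forward protons. Take an inclusive process $H$, the `trigger', which is initiated by the same gluons. Our main result is
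\be\label{main}
S_0=\langle 2^{-n}\rangle_H ,
\ee
where $n$ is the number of other cut Pomerons crossing the rapidity of the trigger. This holds for any set of eigenstates, any sharing of the partons and any multi-Pomeron vertices, loops included. We derive it in Sections \ref{sec:eik} and \ref{sec:enh}, and express it through observed multiplicities in Section \ref{sec:had}. The upper bound is obtained in Section \ref{sec:bound} and evaluated in Section \ref{sec:num}. For the cross section integrated over the proton momenta we obtain bounds only (Section \ref{sec:pt}).

Our tools are well known. The cutting rules are those of Abramovsky, Gribov and Kancheli (AGK) \cite{AGK}; see \cite{BSV} for their use with a hard trigger. The Poisson distribution of cut Pomerons goes back to \cite{TM}, and the labelling of cut and uncut lines to \cite{CMV}. Distributions of interacting cut Pomerons have been studied in \cite{MS,LP,cut26}. In such work, and in \cite{LR}, multiplicities are predicted from a model of the amplitude. To our knowledge the relation has not been used in the opposite direction, to remove the model from the survival factor.

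\section{The multi-channel eikonal \label{sec:eik}}

We begin without enhanced diagrams, where the argument is short. Throughout the paper the real part of the Pomeron amplitude is neglected.

Let $|p\rangle=\sum_i a_i|\phi_i\rangle$, and let $\langle\dots\rangle$ denote the average over pairs of eigenstates with weight $|a_i|^2|a_k|^2$. A pair at impact parameter $b$ has opacity $\Omega=\Omega_{ik}(b)$ and bare CEP amplitude ${\cal M}={\cal M}_{ik}(b)$. The standard expression \cite{KMR} becomes, for forward protons,
\be\label{S0eik}
S_0=\frac{\int d^2b\,\langle {\cal M}\,e^{-\Omega/2}\rangle}{\int d^2b\,\langle{\cal M}\rangle}.
\ee

The exclusive {\em amplitude} ${\cal M}_{ik}$ contains one power of the gluon density of each eigenstate. So does the inclusive {\em cross section} for gluon fusion. We take the two to be proportional, which is what we mean by a trigger initiated by the same gluons. The cross sections for $n$ cut Pomerons in minimum bias events, and for $n$ additional ones in triggered events, are then
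\be\label{poisson}
\sigma_n=\int d^2b\,\Big\langle\frac{\Omega^n}{n!}e^{-\Omega}\Big\rangle\quad(n\ge1),
\qquad
\sigma_n^H\propto\int d^2b\,\Big\langle{\cal M}\,\frac{\Omega^n}{n!}e^{-\Omega}\Big\rangle\quad(n\ge0).
\ee
Since $\sum_n 2^{-n}\Omega^ne^{-\Omega}/n!=e^{-\Omega/2}$, eq.~(\ref{main}) follows.

The reason for the cancellation of the model is now visible. The unknown correlation between ${\cal M}$ and $\Omega$ which controls the screening is the same correlation that controls the underlying event.

\section{Enhanced screening to all orders \label{sec:enh}}

\subsection{Diagrams and cutting rules \label{sec:rules}}

A Reggeon diagram $D$ consists of $\ell$ Pomeron lines which run in rapidity between an upper and a lower proton. The couplings of each proton to any number of lines are arbitrary, so all eigenstate models are covered. The internal vertices are also arbitrary, except that each has at least one upper and one lower line.

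Fix a rapidity $y$, and let $m\ge1$ be the number of lines which cross it. Different placements of the vertices relative to $y$ are counted as different diagrams. We extract a factor $-1$ from each line and write the contribution of $D$ to $\int d^2b\,({\cal S}_{\rm el}-1)$ as $A_D=(-1)^\ell W_D$. Here $W_D$ contains all propagators, couplings, symmetry factors and integrations. Thus
\be\label{stot}
\st=-2\sum_D A_D .
\ee

We make two assumptions.

{\bf (i) AGK cutting rules.} Each line lies to the left of the cut (L), lies to its right (R), or is cut (C). Its factor $-1$ is replaced by
\be
w_{\rm L}=w_{\rm R}=-1,\qquad w_{\rm C}=2 .
\ee
The proton couplings are unchanged. Call a set of lines {\em divided} if it is neither all L nor all R. An internal vertex is multiplied by
\be\label{c}
c=\begin{cases}
1 & \text{if all its lines are L, or all are R,}\\
-\frac12 & \text{if its upper and its lower lines are both divided,}\\
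0 & \text{otherwise.}
\end{cases}
\ee
The factor $-\frac12$ prevents the discontinuity from being counted on both sides of the vertex.\footnote{For a cut line which splits into two, these rules give the weights $-2$, $8$, $-4$ for zero, one and two cut daughters. This is the familiar ratio $1:-4:2$. The sum is $-2$ times the uncut weight $(-1)^3$, as (\ref{stot}) requires.}

{\bf (ii) A common hard block.} The CEP diagrams have one marked line, which contains the production subprocess. The subprocess covers the rapidity $y$, and no Pomeron is attached to the subprocess itself. Pomerons may be attached anywhere above or below it. The trigger is described by the same diagrams with the marked line cut, up to a constant ${\cal N}$ common to all diagrams.

Assumption (ii) is the proportionality used in Section \ref{sec:eik}. It places no restriction on how the gluons are distributed within the proton.\footnote{The CEP amplitude is in general an integral over the momentum fractions and scale of the gluons. If its kernel is a linear combination of the kernels of several triggers, then by linearity $S_0$ is the mean of the corresponding $\langle2^{-n}\rangle_H$, weighted by their shares of the bare amplitude.}

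\subsection{The sum over cuts}

Consider an internal vertex with $j\ge1$ upper lines, and fix the labels of its lower lines. We claim that, whatever these labels are,
\be\label{vertex}
\sum_{\text{upper labels}} c\,\prod_{\text{upper lines}} w=(-1)^j .
\ee
If the lower lines are all L, the only term has all upper lines L, and it equals $(-1)^j$. The same applies to R. If the lower lines are divided, the sum is
\be
-\tfrac12\left[(w_{\rm L}+w_{\rm R}+w_{\rm C})^j-w_{\rm L}^j-w_{\rm R}^j\right]=(-1)^j ,
\ee
because $w_{\rm L}+w_{\rm R}+w_{\rm C}=0$. By symmetry, (\ref{vertex}) also holds with `upper' and `lower' exchanged. This is the only property of (\ref{c}) that we use.

Now sum over all the cuts of $D$, with a factor $z$ for each of the $n$ cut lines which cross $y$. Start with the highest internal vertex above $y$. Its upper lines end on the proton, whose coupling does not depend on their labels. We may therefore sum over these labels with (\ref{vertex}). Each of these lines recovers its uncut factor $-1$, and the result does not depend on the labels of the lower lines. The vertex now behaves like part of the proton coupling, and we repeat the step for the next vertex down. In this way we remove all the vertices above $y$. Those below $y$ are removed in the same way, starting from the lowest.

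Only the labels of the $m$ crossing lines remain, and they are now independent. Each line gives $-1-1+2z=-2(1-z)$ in place of $-1$. Hence
\be\label{master}
\sum_{\text{cuts of }D}z^n\,W_D\prod w\prod c\;=\;A_D\,[2(1-z)]^m .
\ee
At $z=1$ this is the usual AGK cancellation. At $z=\frac12$ {\em every diagram takes its uncut value}.

\subsection{The two sum rules}

For minimum bias events we subtract (\ref{master}) from its value at $z=1$, which removes the terms with $n=0$. This gives
\be\label{Xi}
\Xi(z)\equiv\sum_{n\ge1}\sigma_n(1-z^n)=-\sum_DA_D[2(1-z)]^m .
\ee
Comparing with (\ref{stot}), we obtain a compact form of the AGK rules,
\be\label{sum1}
\sum_{n\ge1}\sigma_n(1-2^{-n})=\tfrac12\st .
\ee

Next let $A_D^X$ be the value of an uncut marked diagram, and let $m\ge0$ and $n$ count only unmarked lines. Integration over all transverse positions corresponds to $p_{1\perp}=p_{2\perp}=0$, so the screened forward amplitude is $\sum_DA_D^X$. A diagram with $m=0$ falls into two pieces when the marked line is removed, one belonging to each proton. These are the corrections already contained in the gluon densities, and their sum is the bare amplitude. The diagrams with $m\ge1$ are the eikonal and enhanced corrections.

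In the trigger cross section the marked line has weight $2$ in place of $-1$. The summation over the other labels is unchanged, so
\be
\sum_{n\ge0}\sigma_n^Hz^n=-2{\cal N}\sum_DA_D^X\,[2(1-z)]^m .
\ee
At $z=1$ only the diagrams with $m=0$ survive. Dividing by this value we find
\be\label{Phi}
\Phi(z)\equiv\langle z^n\rangle_H=\frac{\sum_DA_D^X[2(1-z)]^m}{\sum_{D:\,m=0}A_D^X},
\qquad\text{and so}\qquad \Phi(\tfrac12)=S_0 .
\ee
This proves (\ref{main}). The argument applies to each diagram separately, and also at fixed transverse positions of the protons and the subprocess.

As an example, take the lowest enhanced diagram, in which a Pomeron leaves the marked line and ends on the opposite proton. If it reduces the amplitude by a fraction $\delta$, then $\Phi=1-2\delta+2\delta z$. That is, the same diagram puts an extra cut Pomeron into a fraction $2\delta$ of the inclusive events.

\subsection{The Poisson form \label{sec:pos}}

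From now on we take the cut cross sections to be non-negative, as they must be in an acceptable model. Some of our inequalities need the stronger property that they have the form (\ref{poisson}), for some distribution of $\Omega\ge0$ and ${\cal M}\ge0$. We call this the {\em Poisson form}.

It holds in every multi-channel eikonal, and whenever whole parton configurations act as the eigenstates of an eikonal \cite{MP,MS}. It also holds in the full triple-Pomeron theory with eikonal couplings to the eigenstates. On a transverse lattice that theory is equivalent \cite{CS,Jan} to the It\^o equation
\be\label{langevin}
d\varphi_x=\left[(\Delta+\alpha'\nabla^2)\varphi_x-g\varphi_x^2\right]dy+\sqrt{2g\varphi_x}\;dB_x ,\qquad\varphi_x\ge0,
\ee
where $g$ is the triple-Pomeron coupling and the $B_x$ are independent Brownian motions. The amplitude for a proton to supply $m$ Pomerons at rapidity $y$ is the moment $\langle\varphi_{x_1}\cdots\varphi_{x_m}\rangle$. Let $\varphi$ and $\varphi'$ be the independent fields of the two protons, and put $\Omega=2\sum_x\varphi_x\varphi'_x$. The diagrams with $m$ crossing lines then add up to $\int d^2b\,\langle(-\Omega/2)^m\rangle/m!$. The marked line adds a factor ${\cal M}\ge0$, bilinear in the fields at the two ends of the subprocess. Inserting these expressions in (\ref{Xi}) and (\ref{Phi}), and summing over $m$ inside the average, gives (\ref{poisson}). This also defines the sum when the loop expansion diverges.

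\section{From cut Pomerons to observed particles \label{sec:had}}

\subsection{Calibration by the total cross section}

The number $n$ is not observed. Let $N$ be the number of tracks, or of any other objects, in a rapidity window around $y$. In this section we add a third assumption.

{\bf (iii) Independent hadronization.} Each cut Pomeron crosses the whole window and populates it independently, with a common generating function $f(u)$. The marked line does so with generating function $h(u)$.

The form of $f$ is not needed. If $\sigma(N)$ is the minimum bias cross section for $N$ objects, then
\be\label{Sigma}
\Sigma(u)\equiv\sum_{N\ge1}\sigma(N)(1-u^N)=\Xi(f(u)),\qquad
\langle u^N\rangle_H=h(u)\,\Phi(f(u)).
\ee
As $u$ goes from 0 to 1, the measured function $\Sigma$ decreases strictly from $\sigma(N\ge1)$ to zero. So, provided that $\sigma(N\ge1)\ge\st/2$, there is exactly one $u_*$ in $[0,1)$ such that
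\be\label{calib}
\sum_{N\ge1}\sigma(N)\,(1-u_*^N)=\tfrac12\st .
\ee
The function $\Xi$ is also strictly decreasing, and $\Xi(\frac12)=\st/2$ by (\ref{sum1}). Therefore $f(u_*)=\frac12$, and
\be\label{meas}
S_0=\frac{\langle u_*^N\rangle_H}{h(u_*)} .
\ee

Minimum bias events with an empty window do not enter (\ref{calib}), so low-mass dissociation need not be measured. Independent losses of tracks only change $f$ and $h$, so the distributions need not be corrected for them.

\subsection{The ladder which contains the trigger}

The factor $h(u_*)$ describes the hadronization of a single ladder and contains no rescattering. Since $h\le1$, we always have $S_0\ge\langle u_*^N\rangle_H$. One may take $h$ from a parton shower with multiple interactions switched off. It can also be removed with data, as follows.

Choose a second `veto' region, crossed by the same cut Pomerons, and form the ratio
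\be
R=\frac{\langle u_*^N\rangle_H}{\langle u_*^N\rangle_{H,\ \text{veto region empty}}}.
\ee
Suppose that the population of the window by the marked line is independent of whether this line leaves the veto region empty. Let $\epsilon$ be the probability that an ordinary cut Pomeron leaves that region empty. Let $\epsilon'\le\epsilon$ be the same probability weighted by $u_*^N$. The denominator of $R$ is $h(u_*)\Phi(\epsilon')/\Phi(\epsilon)$, so that
\be
R=S_0\,\Phi(\epsilon)/\Phi(\epsilon')\ge S_0 .
\ee
In the Poisson form $\Phi$ is a positive sum of exponentials, and hence $\ln\Phi$ is convex. For $\epsilon<\frac12$ its mean slope on $[0,\epsilon]$ cannot exceed its mean slope on $[\frac12,1]$, which is $-2\ln S_0$. Thus $\Phi(\epsilon)/\Phi(\epsilon')\le\Phi(\epsilon)/\Phi(0)\le S_0^{-2\epsilon}$, and
\be\label{veto}
R^{1/(1-2\epsilon)}\le S_0\le R .
\ee
For an efficient veto, $S_0$ is the ratio of two measured averages.

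\subsection{Departures from independent hadronization \label{sec:dep}}

Assumption (iii) can fail in two ways, and we bound each effect in turn. Neither affects (\ref{main}). We write $\hat S(u)=\langle u^N\rangle_H/h(u)$.

First, cut Pomerons may branch or end inside the window. Suppose that the hard block spans the window, and that a segment covering a fraction $x$ of it has generating function $f^x$. An event then has weight $f^{\bar n}$, where the bar denotes the average of $n(y)$ over the window. On the other hand, (\ref{main}) and (\ref{sum1}) hold at every $y$, so
\be
\langle\overline{2^{-n}}\rangle_H=S_0,\qquad
\langle\overline{2^{-n}}\rangle_{\rm inel}=q\equiv1-\frac{\st}{2\sigma_{\rm inel}} .
\ee
A variable $V$ confined to an interval of length $L$ satisfies $e^{\bar V}\le\overline{e^V}\le e^{\bar V+L^2/8}$ \cite{Hoe}. If $d$ is the range of $n(y)$ in the event, it follows that
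\be
2^{-\bar n}\le\overline{2^{-n}}\le2^{-\bar n}\,e^{(d\ln2)^2/8}.
\ee
Let $\theta$ bound the mean of the last exponential, taken with weight $2^{-\bar n}$, in both samples. At the point $u$ where $f=\frac12$ we then have $q/\theta\le\langle u^N\rangle_{\rm inel}\le q$ and $\hat S(u)\le S_0\le\theta\hat S(u)$. Both $\langle u^N\rangle_{\rm inel}$ and $\hat S(u)$ increase with $u$, and (\ref{calib}) says that $\langle u_*^N\rangle_{\rm inel}=q$. Hence
\be\label{branch}
\hat S(u_-)\le S_0\le\theta\,\hat S(u_*),\qquad\text{where}\quad\langle u_-^N\rangle_{\rm inel}=q/\theta .
\ee
This effect is mild. Even if $n(y)$ changes by one unit in every event, $\theta=1.062$.

Second, the Pomerons may be of different types, or may interact during hadronization. Write the weight of an event at $u=u_*$ as $2^{-\lambda n}$, apart from the factor $h$. Suppose that in both samples $\lambda$ lies between $\lambda_-$ and $\lambda_+=\Lambda\lambda_-$. Equations (\ref{sum1}) and (\ref{calib}) are compatible only if $\lambda_-\le1\le\lambda_+$, so $1/\Lambda\le\lambda\le\Lambda$. Jensen's inequality then gives
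\be\label{types}
S_0^{\Lambda}\le\langle2^{-\Lambda n}\rangle_H\le\hat S(u_*)\le\langle2^{-n/\Lambda}\rangle_H\le S_0^{1/\Lambda}.
\ee
There is evidence that the yield per Pomeron falls as $n$ grows \cite{LR}. Although the weight $2^{-n}$ suppresses dense events, we expect this to be the main systematic error of (\ref{meas}).

\section{An upper bound from soft cross sections \label{sec:bound}}

The sum rule also gives a bound which involves no assumption about hadronization. Write $\sigma^H_{n-1}=\rho_n\,n\sigma_n$, so that $\rho_n$ is the trigger yield per cut Pomeron in events with $n$ of them. If $\rho_n$ is constant, (\ref{main}) becomes
\be\label{SP}
S_0=S_P\equiv\frac{\sum_n n\,2^{1-n}\sigma_n}{\sum_n n\,\sigma_n}.
\ee
This case includes soft CEP from a point-like two-Pomeron vertex. It also includes the hypothesis ${\cal M}_{ik}(b)\propto\Omega_{ik}(b)$, which is the local form of the usual assumption that the parton density of an eigenstate follows its cross section.

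If $\rho_n$ increases with $n$, its covariance with $2^{1-n}$ is negative, and then $S_0\le S_P$. The rise of charm yields with multiplicity \cite{ALICE} suggests that $\rho_n$ does not decrease for low-mass hard systems. For large $M_X$ this condition would have to be checked.

\subsection{The bound from two cross sections}

Let $\scut=\sum_{n\ge1}\sigma_n$. The remainder $\st-\scut$ consists of elastic scattering and all dissociation, of low or high mass, with a gap at $y$. Assume the Poisson form, and put $\tau=1-e^{-\Omega/2}$. The elastic profile is $T(b)=\langle\tau\rangle$, and
\be
\st=2\int d^2b\,\langle\tau\rangle,\qquad \scut=\int d^2b\,\langle2\tau-\tau^2\rangle .
\ee
Define a normalized average by $E[F]=(2/\st)\int d^2b\,\langle\tau F\rangle$. Then
\be\label{SPE}
E[\tau]=2-\frac{2\scut}{\st},\qquad
S_P=\frac{E[(1-\tau)a(\tau)]}{E[a(\tau)]},\qquad a(\tau)=-\frac{\ln(1-\tau)}{\tau}.
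\ee
The expansions
\be
a(\tau)=\sum_{j\ge0}\frac{\tau^j}{j+1},\qquad(1-\tau)a(\tau)=1-\sum_{j\ge1}\frac{\tau^j}{j(j+1)}
\ee
show that the first function is convex and the second is concave. Replacing $\tau$ by $E[\tau]$ therefore raises the numerator of $S_P$ and lowers its denominator. We obtain
\be\label{bound1}
S_P\le\frac{2\scut}{\st}-1 ,
\ee
with equality for a uniform grey disc. The statement that the right-hand side is non-negative is the Pumplin bound \cite{Pum}. Thus the forward survival amplitude cannot exceed the fractional margin by which diffraction falls short of that bound.

\subsection{Including the elastic profile}

If $T(b)$ is known we can do better. Put $\tau_b=\langle\tau^2\rangle/\langle\tau\rangle$, and note that $\tau_b\ge T(b)$. Define
\be
\hat\tau(b)=\max\{T(b),\tau_0\},\qquad\text{with $\tau_0$ fixed by}\quad E[\hat\tau]=E[\tau].
\ee
For a convex function $F$, Jensen's inequality at fixed $b$ gives $E[F(\tau)]\ge E[F(\tau_b)]$. Moreover
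\be
F(\tau_b)-F(\hat\tau)\ge F'(\hat\tau)(\tau_b-\hat\tau)\ge F'(\tau_0)(\tau_b-\hat\tau).
\ee
The second step is an equality where $\hat\tau=\tau_0$. Elsewhere it holds because $\tau_b\ge\hat\tau>\tau_0$. The last expression has zero average, so $E[F(\tau)]\ge E[F(\hat\tau)]$. Taking $F=a$ and $F=-(1-\tau)a$ gives
\be\label{bound2}
S_P\le\frac{E[(1-\hat\tau)a(\hat\tau)]}{E[a(\hat\tau)]}.
\ee

No better bound follows from $T(b)$ and $\scut$. To see this, label the eigenstates by $i,k$, distributed uniformly on $[0,1]$. Set $\tau=\hat\tau(b)$ when the fractional part of $i+k$ is below $T(b)/\tau_0$, and $\tau=0$ otherwise. This model reproduces $T(b)$ and $\scut$, and it saturates (\ref{bound2}).

For a Gaussian profile with $T(0)=1$, the variable $T$ is uniform on $[0,1]$ under the average $E$. Then $E[\hat\tau]=(1+\tau_0^2)/2$, and the integrals give
\be\label{bound3}
S_P\le1-\frac{1-\tau_0-\ln(1-\tau_0)}{\pi^2/6-{\rm Li}_2(\tau_0)-\ln(1-\tau_0)},
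\qquad\tau_0^2=3-\frac{4\scut}{\st}.
\ee
Without dissociation $\tau_0=0$, and we recover the one-channel value $1-6/\pi^2=0.392$.

\section{Gap survival at 7 TeV \label{sec:num}}

\subsection{The upper bound}

ATLAS has measured $\st=95.4\pm1.4$ mb and $\sigma_{\rm el}=24.0\pm0.6$ mb \cite{ALFA}. Their ratio agrees with the value $\frac14$ of the Gaussian profile used in (\ref{bound3}). The inelastic cross section for events whose heavier dissociation system has a mass above 15.7 GeV is $60.3\pm2.1$ mb \cite{ATLASinel}. An event with a cut Pomeron at $y=0$ belongs to this class, unless a hadronization fluctuation empties some six units of rapidity. Neglecting that possibility, $\scut\le60.3\pm2.1$ mb.

Both bounds increase with $\scut$. Equation (\ref{bound1}) gives $S_P\le0.26\pm0.05$. Equation (\ref{bound3}), with $\tau_0=0.687$, gives
\be\label{number}
S_P\le0.24\pm0.04 ,
\ee
where the error is experimental. So inelastic intermediate states must reduce the forward cross section below the one-channel result by a factor of at least 2.7. The factor is 2.0 if the bound is raised by one standard deviation.

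For comparison we use the two-channel fits of \cite{LR}, which have no enhanced diagrams. There $\Omega_{ik}=\gamma_i\gamma_k\Omega_0\,e^{-b^2/4B}$, with equal weights and $\gamma_{1,2}=1\pm\gamma$. For ${\cal M}\propto\Omega$ the integrals in (\ref{S0eik}) are elementary, and $S_P=2T(0)/\Omega_0$. At 7 TeV, with real parts dropped, the published parameters give $(\gamma,\Omega_0)=(0.545,\,6.00)$ and $(0.786,\,14.3)$. These fits correspond to low-mass dissociation cross sections of 5 and 10 mb at 13 TeV. The results are listed in Table \ref{tab}. The first fit already lies at the upper bound.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & enhanced & $S_P$ & $S_P^2$\\
\hline
one channel, Gaussian $T(b)$ & no & 0.392 & 0.154\\
two channels \cite{LR}, 5 mb & no & 0.268 & 0.072\\
two channels \cite{LR}, 10 mb & no & 0.110 & 0.012\\
\hline
upper bound (\ref{bound1}) & yes & $0.264\pm0.048$ & 0.070\\
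upper bound (\ref{bound3}) & yes & $0.240\pm0.038$ & 0.057\\
illustration of (\ref{cluster}) & yes & 0.155--0.204 & 0.024--0.042\\
\hline
\end{tabular}
\caption{The forward survival amplitude at 7 TeV for production proportional to the number of cut Pomerons. The second column shows whether enhanced diagrams are included.}
\label{tab}
\end{center}
\end{table}

\subsection{An estimate from the multiplicity distribution}

Under assumption (iii), $S_P$ can be estimated from minimum bias events alone. Differentiating (\ref{Sigma}) gives $\Sigma'(u_*)/\Sigma'(1)=S_P\,f'(u_*)/f'(1)$. Suppose that a Pomeron emits independent clusters, each giving $k$ counted particles with generating function $\kappa(u)$. Then $\ln f\propto\kappa-1$, so $f'(u_*)/f'(1)=\kappa'(u_*)/2\kappa'(1)$. The ratio $\kappa'(u_*)/\kappa'(1)$ is the mean of $u_*^{k-1}$ with weight $k$. By Jensen's inequality it lies between $u_*^{K-1}$ and 1, where $K=\langle k^2\rangle/\langle k\rangle$. Hence
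\be\label{cluster}
\frac{2\Sigma'(u_*)}{\Sigma'(1)}\le S_P\le u_*^{1-K}\,\frac{2\Sigma'(u_*)}{\Sigma'(1)} .
\ee

The CMS non-single-diffractive distribution for $|\eta|<2.4$ \cite{CMS} is fitted in \cite{Ghosh} by two negative binomials. The generating function of the fit is
\be
G(u)=0.49\,[1+6.33(1-u)]^{-2.38}+0.51\,[1+14.42(1-u)]^{-3.25}.
\ee
If we normalize this sample to 60.3 mb, (\ref{calib}) reads $G(u_*)=0.209$, and so $u_*=0.913$. Then $G'(u_*)=2.43$ and $G'(1)=31.3$. For any $K\le4$, eq.~(\ref{cluster}) gives $0.155\le S_P\le0.204$, in accord with (\ref{number}).

This is an illustration, not a determination. The normalization is assumed, and a change of 2 mb moves the result by about 0.03. The effects of subsection \ref{sec:dep} have not been included.

\section{Integration over the proton momenta \label{sec:pt}}

The sum rule refers to forward protons, but it also constrains the integrated factor $\langle S^2\rangle$. Let the bare amplitude be exponential in the two squared momentum transfers. In terms of the distances ${\bf b}_1,{\bf b}_2$ from the subprocess to the protons, it is proportional to $e^{-r}$ with $r\propto b_1^2+b_2^2$. The screened amplitude is $A=e^{-r}S({\bf b}_1,{\bf b}_2)$, and the local form of (\ref{main}) shows that $0\le S\le1$. We have
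\be
S_0=\frac{\int A}{\int e^{-r}},\qquad\langle S^2\rangle=\frac{\int A^2}{\int e^{-2r}},
\ee
where the integrals are over ${\bf b}_1$ and ${\bf b}_2$.

Let $A_0=\min\{e^{-r},e^{-r_0}\}$, with $r_0$ chosen so that $\int A_0=\int A$. Wherever $A_0<e^{-r_0}$ we have $A\le A_0$. Therefore
\be
A^2-A_0^2\ge2A_0(A-A_0)\ge2e^{-r_0}(A-A_0),
\ee
and the last term integrates to zero. The radial measure is $r\,dr$, so
\be\label{low4}
\langle S^2\rangle\ge e^{-2r_0}(1+2r_0+2r_0^2),\qquad S_0=e^{-r_0}\left(1+r_0+\tfrac12r_0^2\right).
\ee

More can be said if $S$ depends only on the proton separation $b$ and does not decrease with it. The other coordinate then integrates out, leaving $r\propto b^2$ with measure $dr$. The same argument gives the left-hand inequality in
\be\label{two}
e^{-2r_0}(1+2r_0)\le\langle S^2\rangle\le S_0^2,\qquad S_0=e^{-r_0}(1+r_0).
\ee
For the right-hand one, note that a step function $S=\Theta(r-r_1)$ has $\langle S^2\rangle^{1/2}=e^{-r_1}=S_0$. Every non-decreasing $S$ is a positive superposition of steps, and the triangle inequality completes the proof.

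For example, $S_0=0.2$ implies $\langle S^2\rangle\ge0.0088$ by (\ref{low4}), and $0.017\le\langle S^2\rangle\le0.040$ by (\ref{two}).

\section{Monte Carlo generators and cross checks}

Generators usually model gap survival by rejecting events with an additional interaction \cite{RS,LZ}. This gives the probability $P_0=\Phi(0)$, which is not the factor needed for intact forward protons. In the Poisson form, $P_0$ and $S_0$ are the means of $e^{-\Omega}$ and $e^{-\Omega/2}$ with the same weight, so that
\be
P_0^2\le S_0^2\le P_0 .
\ee
A generator which respects the AGK rules gives the required factor if each inclusive event is weighted by $2^{-n}$ and the average is squared. No event has to be rejected.

There are several tests. The result of (\ref{meas}) should not depend on the width of the window, the $p_T$ threshold or the type of object counted, although $u_*$ depends on all three. The ratio $R$ should approach a constant as the veto is tightened. Finally, $S_0^2$ can be compared with a CEP cross section with tagged protons, extrapolated to $p_{1\perp}=p_{2\perp}=0$. Such a comparison tests assumptions (i)--(iii) directly, since there are no eigenstates or vertices left to adjust.

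\section{Conclusions}

Within the Reggeon diagram technique, the full soft screening of a forward exclusive amplitude equals the inclusive average $\langle2^{-n}\rangle_H$. The Good--Walker decomposition, the sharing of the partons and the multi-Pomeron vertices all drop out of this relation. With independent hadronization, the total cross section converts $2^{-n}$ into a weight for observed multiplicities.

In models of the Poisson form, and for a yield per cut Pomeron which does not fall with $n$, we have the optimal bound (\ref{bound2}) whatever the hadronization. With existing 7 TeV data and a Gaussian elastic profile it gives $S_0\le0.24\pm0.04$, enhanced diagrams included.

The results rest on the AGK rules, which ignore energy sharing between Pomerons, and on the neglect of real parts and of rescattering inside the hard block. They fix the integrated factor $\langle S^2\rangle$ only within bounds. We have not extracted $S_0$ for a heavy system. That requires the underlying-event multiplicity distribution for a suitable trigger, analysed with (\ref{calib}) and (\ref{meas}), and it needs no exclusive events.

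\begin{thebibliography}{99}

\bibitem{DKS} Yu.L. Dokshitzer, V.A. Khoze and T. Sj\"ostrand, Phys. Lett. B {\bf 274}, 116 (1992).

\bibitem{Bj} J.D. Bjorken, Phys. Rev. D {\bf 47}, 101 (1993).

\bibitem{KMR} V.A. Khoze, A.D. Martin and M.G. Ryskin, {\em Multiple interactions and rapidity gap survival}, arXiv:1710.11505.

\bibitem{FHSW} L. Frankfurt, C.E. Hyde, M. Strikman and C. Weiss, Phys. Rev. D {\bf 75}, 054009 (2007) [hep-ph/0608271].

\bibitem{GW} M.L. Good and W.D. Walker, Phys. Rev. {\bf 120}, 1857 (1960).

\bibitem{KMR13} V.A. Khoze, A.D. Martin and M.G. Ryskin, Eur. Phys. J. C {\bf 73}, 2503 (2013) [arXiv:1306.2149].

\bibitem{LR} E.G.S. Luna and M.G. Ryskin, {\em Central multiplicity distributions in the multi-channel eikonal model}, arXiv:2603.27778.

\bibitem{FSTW} L. Frankfurt, M. Strikman, D. Treleani and C. Weiss, Phys. Rev. Lett. {\bf 101}, 202003 (2008) [arXiv:0808.0182].

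\bibitem{RMK} M.G. Ryskin, A.D. Martin and V.A. Khoze, Eur. Phys. J. C {\bf 60}, 265 (2009).

\bibitem{GLM} E. Gotsman, E. Levin and U. Maor, Phys. Rev. D {\bf 85}, 094007 (2012) [arXiv:1203.2419].

\bibitem{Ost} S. Ostapchenko, Phys. Rev. D {\bf 81}, 114028 (2010).

\bibitem{OB} S. Ostapchenko and M. Bleicher, {\em Rapidity gap survival in enhanced Pomeron scheme}, arXiv:1712.09695.

\bibitem{AGK} V.A. Abramovsky, V.N. Gribov and O.V. Kancheli, Yad. Fiz. {\bf 18}, 595 (1973) [Sov. J. Nucl. Phys. {\bf 18}, 308 (1974)].

\bibitem{BSV} J. Bartels, M. Salvadore and G.P. Vacca, Eur. Phys. J. C {\bf 42}, 53 (2005) [hep-ph/0503049].

\bibitem{TM} K.A. Ter-Martirosyan, Phys. Lett. B {\bf 44}, 377 (1973).

\bibitem{CMV} M. Ciafaloni, G. Marchesini and G. Veneziano, Nucl. Phys. B {\bf 98}, 472 and 493 (1975).

\bibitem{MS} A.H. Mueller and G.P. Salam, Nucl. Phys. B {\bf 475}, 293 (1996).

\bibitem{LP} E. Levin and A. Prygarin, Eur. Phys. J. C {\bf 53}, 385 (2008) [hep-ph/0701178].

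\bibitem{cut26} {\em Probabilities for cut local pomerons}, arXiv:2612.16228.

\bibitem{MP} H.I. Miettinen and J. Pumplin, Phys. Rev. D {\bf 18}, 1696 (1978).

\bibitem{CS} J.L. Cardy and R.L. Sugar, J. Phys. A {\bf 13}, L423 (1980).

\bibitem{Jan} H.K. Janssen, Z. Phys. B {\bf 42}, 151 (1981).

\bibitem{Hoe} W. Hoeffding, J. Amer. Statist. Assoc. {\bf 58}, 13 (1963).

\bibitem{ALICE} ALICE Collaboration, JHEP {\bf 1509}, 148 (2015) [arXiv:1505.00664].

\bibitem{Pum} J. Pumplin, Phys. Rev. D {\bf 8}, 2899 (1973).

\bibitem{ALFA} ATLAS Collaboration, Nucl. Phys. B {\bf 889}, 486 (2014) [arXiv:1408.5778].

\bibitem{ATLASinel} ATLAS Collaboration, Nature Commun. {\bf 2}, 463 (2011) [arXiv:1104.0326].

\bibitem{CMS} CMS Collaboration, JHEP {\bf 1101}, 079 (2011) [arXiv:1011.5531].

\bibitem{Ghosh} P. Ghosh, Phys. Rev. D {\bf 85}, 054017 (2012) [arXiv:1202.4221], Table III.

\bibitem{RS} C.O. Rasmussen and T. Sj\"ostrand, JHEP {\bf 1602}, 142 (2016).

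\bibitem{LZ} L. L\"onnblad and R. \v{Z}leb\v{c}\'{\i}k, Eur. Phys. J. C {\bf 76}, 668 (2016).

\end{thebibliography}

\end{document}
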